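\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Vlasov equations with homogeneous random data]{Vlasov--Poisson and Vlasov--Maxwell equations with homogeneous random data of infinite mass in the whole 3D space}
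\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov--Poisson and the classical Vlasov--Maxwell equations in $\R^3$ are studied for initial data which need not decay at infinity or be periodic. We prove that every translation invariant law of the data with finite energy per unit volume gives rise to a global homogeneous statistical solution. In particular, almost every datum has a global weak solution. No smallness, smoothness or mixing is assumed. In the electrostatic case we also prove that long waves oscillate at the plasma frequency, with an explicit error bound. The proof uses tightness in a nonmetric space and an infrared estimate, which identifies the limit field with the Coulomb field of the limit charge.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\noindent
Let $f=f(t,x,v)\ge0$, where $t\ge0$ and $x,v\in\R^3$, be the phase space density of charged particles moving in a uniform neutralizing background. We study the Vlasov equation
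\begin{equation}\label{E:V}
 \partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_vf=0,\qquad f(0)=f_0 .
\end{equation}
The field $U=(E,B)$ is generated by the charge $\rho=\int f\,dv$ and the current $j=\int vf\,dv$, either through the Maxwell equations
\begin{equation}\label{E:M}
\begin{gathered}
 \partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\qquad U(0)=U_0,\\
 \diver E=\rho-1,\qquad\diver B=0,
\end{gathered}
\end{equation}
or through the equations of electrostatics
\begin{equation}\label{E:P}
 \diver E=\rho-1,\qquad\curl E=0,\qquad B=0 .
\end{equation}
We refer to \eqref{E:V}, \eqref{E:M} as (VM) and to \eqref{E:V}, \eqref{E:P} as (VP).

\medskip\noindent
We are interested in a plasma which fills the whole space and is out of equilibrium everywhere. Thus the datum $(f_0,U_0)$ is random and its law is invariant under translations in $x$. This is the usual framework of the theory of plasma turbulence, see \cite{Da}. The total mass and energy are infinite. We assume only that the mean energy per unit volume is finite, and we prove that both (VM) and (VP) have a global weak solution with a translation invariant law, see Definition \ref{D:stat} and Theorem \ref{T:main}. For (VP) this covers, for instance, Poisson superpositions of arbitrary bounded clouds of particles, and finite sums of plane waves with arbitrary wave vectors and almost all phases.

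\medskip\noindent
We construct the solution from regularized equations posed directly in $\R^3$. The energy of a fixed bounded region cannot be estimated, since its flux contains the third moment of $f$. However, the expectation of a divergence vanishes, so the mean energy is conserved. This gives tightness of the laws in a space equipped with local and weak topologies. We then apply Jakubowski's representation theorem \cite{Jak} and pass to the limit pathwise by velocity averaging. Such a combination of topologies with Jakubowski's theorem is used for the stochastic Navier--Stokes equations in unbounded domains in \cite{BM} and \cite{Mo}.

\medskip\noindent
For (VP) there is a second difficulty. Equations \eqref{E:P} determine a homogeneous field only up to a spatially constant random vector depending on time. Such a vector appears in the limit if the approximate solutions transfer energy to longer and longer waves, and the energy estimate does not prevent this. We exclude it by an infrared estimate, Lemma \ref{L:IR}. By conservation of momentum, we have formally
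\[
 \partial_t^2\rho+(\rho-1)=\diver\diver\Bigl(\int v\otimes v\,f\,dv-E\otimes E+\tfrac12|E|^2I\Bigr),
\]
and the tensor on the right is controlled by the energy density. Hence long waves evolve almost linearly, however large the solution is. In equilibrium statistical mechanics this mechanism underlies the dynamical sum rules of the one-component plasma, see \cite{Ma}. Here it shows that $E$ is the Coulomb field of $\rho-1$. It also shows that for data with nondegenerate short range fluctuations the mean field strength cannot decay faster than $1/t$, see Corollary \ref{C:waves}. This should be compared with the exponential Landau damping of small analytic periodic perturbations \cite{MV}.

\medskip\noindent
For finite mass, weak solutions of the Vlasov--Poisson system go back to Arsen'ev \cite{Ar}, and those of the Vlasov--Maxwell system to DiPerna and Lions \cite{DL1}. Data which are merely integrable are treated by Ambrosio, Colombo and Figalli \cite{ACF}, from whom we take the device of splitting $f$ into bounded pieces. Global classical solutions of the Vlasov--Poisson system are due to Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}, and in the periodic case to Batt and Rein \cite{BR}.

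\medskip\noindent
For infinite mass, Caglioti, Caprino, Marchioro and Pulvirenti \cite{CCMP} consider non-decaying data, but for short range interactions, which in three dimensions are also regular. The three-dimensional Coulomb case is studied by Jabin \cite{Jab}, Schaeffer \cite{Sc}, Pankavich \cite{Pa}, and Caprino, Cavallaro and Marchioro \cite{CCM}. In these papers the datum, or its deviation from a steady background, is subject to a decay or weighted integrability condition at spatial infinity. To our knowledge, global existence in three dimensions for large data without such a condition or periodicity has been open. Homogeneous statistical solutions were introduced for the Navier--Stokes equations by Vishik and Fursikov \cite{VF}, and the use of the mean energy in place of the total energy comes from their work.

\medskip\noindent
Let us state the limits of our result. It gives existence for almost every datum with respect to every admissible law, not for every bounded datum. We prove neither uniqueness nor equality in the energy balance. The gravitational case, where the energy is not positive, is not covered.

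\medskip\noindent
The paper is arranged as follows. Section \ref{S:setting} introduces the spaces and the calculus of homogeneous fields. Section \ref{S:comp} contains the compactness and tightness results. The problem is formulated in Section \ref{S:statement}, and the main theorem is proved in Section \ref{S:existence}. In Appendix A we solve the regularized equations. Appendix B collects the results quoted from the literature. Further properties of the solutions of (VP) are proved in Appendices C and D.

\section{Functional setting}\label{S:setting}

\subsection{Basic definitions}
Let $Q=[0,1]^3$ and $\ball_R=\{x\in\R^3:|x|<R\}$. We write $\widehat K(\xi)=\int e^{-ix\cdot\xi}K(x)\,dx$, and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. We will use the following spaces.
\begin{itemize}
\item $\Dc$ is the set of pairs $d=(f_0,U_0)$ with $f_0\ge0$ for which the seminorms
\[
 \int_{\ball_R}\!\int(1+|v|^2)|f_0|\,dv\,dx+\|U_0\|_{L^2(\ball_R;\R^6)},\qquad R\in\N,
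\]
are finite. With the topology given by these seminorms it is a Polish space.
\item $\Kc=\{g\in L^\infty([0,\infty)\times\R^6):0\le g\le1\}$ with the weak-$*$ topology. It is compact and metrizable.
\item $\Hc=L^2\bigl([0,\infty)\times\R^3,\,e^{-t}(1+|x|)^{-4}dt\,dx;\,\R^6\bigr)$. The symbol $\Hc_w$ denotes this Hilbert space with the weak topology.
\end{itemize}
We put
\[
 \Zc:=\Dc\times\Kc^{\N}\times\Hc_w .
\]
The space $\Zc$ is not metrizable, but it carries a countable family of continuous functions which separates points and generates its Borel $\sigma$-field. This $\sigma$-field does not change if $\Hc_w$ is replaced by $\Hc$, so it is standard. The translations $\tau_y$, acting by $x\mapsto x+y$, are homeomorphisms of $\Dc$ and of $\Zc$.

\subsection{Homogeneous fields}
A \emph{homogeneous probability space} is a probability space $(\Omega,\mathcal F,\Pb)$ with a jointly measurable, measure preserving action $(\tau_y)_{y\in\R^3}$. Our examples are $\Dc$ and $\Zc$ with translation invariant measures. A measurable function $g(\omega,x)$ is a \emph{homogeneous field} if $g(\tau_y\omega,x)=g(\omega,x+y)$ for every $y$ and almost all $(\omega,x)$. It may also depend on $t$ and $v$. We put
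\[
 \M[g]:=\Ex\int_Qg\,dx,\qquad |g|_p:=\M[|g|^p]^{1/p},
\]
and denote by $\LL^p$ the space of homogeneous fields with $|g|_p<\infty$. For $g\in\LL^1$ the set function $A\mapsto\Ex\int_Ag\,dx$ is translation invariant. Hence
\begin{equation}\label{E:mean}
 \Ex\int\zeta g\,dx=\M[g]\int\zeta\,dx,\qquad\zeta\in L^1(\R^3).
\end{equation}

Translations form a strongly continuous unitary group on $\LL^2$. Let $\Pi$ be its spectral resolution. We define the \emph{spectral measure} and the \emph{spatial mean} of $g\in\LL^2$ by
\[
 m_g(A):=|\Pi(A)g|_2^2,\qquad\langle g\rangle:=\Pi(\{0\})g .
\]
By the spectral theorem, for scalar $K\in L^1(\R^3)$,
\begin{equation}\label{E:spec}
 \Ex\Bigl|\int K(-x)g(x)\,dx\Bigr|^2=|K*g|_2^2=\int|\widehat K|^2\,dm_g .
\end{equation}
For matrix valued $K$ the last equality is replaced by $\le$, with the operator norm of $\widehat K$. If $\partial_ig\in\LL^2$, then $m_{\partial_ig}=\xi_i^2m_g$. Moreover, if $\zeta\in L^1$, $\int\zeta=1$ and $\zeta_R=R^{-3}\zeta(\cdot/R)$, then
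\begin{equation}\label{E:ergodic}
 \zeta_R*g\to\langle g\rangle\quad\text{in }\LL^2\text{ as }R\to\infty .
\end{equation}
The same holds for time dependent fields, regarded as fields with values in $L^2(0,T)$.

Let $Y_\lambda(x)=e^{-\lambda|x|}/(4\pi|x|)$ be the screened Coulomb potential.

\begin{lemma}\label{L:hom}\
\begin{itemize}
\item[(a)] If $g,H\in\LL^1$ and $g=\diver H$, then $\M[g]=0$.
\item[(b)] \textup{(Transference, see \cite{Ca}.)} Let $1\le p<\infty$, $K\in L^1(\R^3)$ and $\|K*u\|_p\le A\|u\|_p$ for all $u\in L^p(\R^3)$. Then $|K*g|_p\le A|g|_p$ for all $g\in\LL^p$.
\item[(c)] If $(1+|x|)^4K\in L^2(\R^3)$, then $|K*g|_2\le C_K\bigl\|\int_Q|g|\,dx\bigr\|_{L^2(\Omega)}$.
\item[(d)] If $E\in\LL^2$, $\sigma\in\LL^1$, $\curl E=0$ and $\diver E=\sigma$, then
\[
 -\nabla Y_\lambda*\sigma=E-\lambda^2Y_\lambda*E\longrightarrow E-\langle E\rangle\quad\text{in }\LL^2\text{ as }\lambda\to0 .
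\]
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (a) follows from \eqref{E:mean}, since $\int\nabla\zeta\,dx=0$ for a test function $\zeta$.

In (b), assume first that $K$ is supported in $\ball_r$. Then $\int_{\ball_n}|K*g|^p\le A^p\int_{\ball_{n+r}}|g|^p$. We take expectations, divide by $|\ball_n|$ and let $n\to\infty$. In general we cut off the tail of $K$, whose $L^1$ norm bounds the corresponding convolution operator both on $L^p$ and on $\LL^p$.

Assertion (c) follows by taking the $L^2(\Omega)$ norm in the Minkowski inequality
\[
 \|K*g\|_{L^2(Q)}\le\sum_{n\in\mathbb Z^3}\|K\|_{L^2([-1,1]^3-n)}\int_{Q+n}|g|\,dx .
\]

In (d), the fields are almost surely tempered distributions by \eqref{E:mean}, and $\nabla\sigma=\Delta E$. This gives the equality. The convergence is \eqref{E:ergodic} with $\zeta=Y_1$ and $R=1/\lambda$.
\end{proof}

\section{Compactness results}\label{S:comp}

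\subsection{Deterministic compactness result}
We say that $g$ \emph{solves the Vlasov equation with field $U$ and datum $g_0$} if
\begin{equation}\label{E:weak}
 \int_0^\infty\!\!\iint g\bigl(\partial_t\varphi+v\cdot\nabla_x\varphi+(E+v\times B)\cdot\nabla_v\varphi\bigr)\,dv\,dx\,dt+\iint g_0\,\varphi(0)\,dv\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\R^6)$.

\begin{theorem}\label{T:closed}
Let $g_n\to g$ in $\Kc$, $U_n\to U$ in $\Hc_w$, $g_{0,n}\to g_0$ in $L^1_{loc}(\R^6)$ and $r_n\to\infty$. Assume that $(g_n,U_n,g_{0,n})$ satisfies \eqref{E:weak} for all $\varphi$ supported in $\{|v|<r_n\}$. Then $g$ solves the Vlasov equation with field $U$ and datum $g_0$.
\end{theorem}

\begin{proof}
We argue as in \cite{DL1}. The sequence $(U_n)$ is bounded in $\Hc$. Let $\chi\in C_c^\infty((0,\infty)\times\R^6)$. For large $n$,
\[
 (\partial_t+v\cdot\nabla_x)(\chi g_n)=G_{0,n}+\diver_vG_{1,n},
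\]
where $G_{1,n}=-\chi g_n(E_n+v\times B_n)$ and
$G_{0,n}=g_n(\partial_t+v\cdot\nabla_x+(E_n+v\times B_n)\cdot\nabla_v)\chi$
are bounded in $L^2$. By Theorem \ref{T:avg}, the Rellich theorem and the bound $0\le g_n\le1$,
\[
 \int g_n\psi\,dv\to\int g\psi\,dv\quad\text{in }L^2_{loc}([0,\infty)\times\R^3),\qquad\psi\in C_c^\infty(\R^3).
\]
Hence $\int g_nU_n\varphi\to\int gU\varphi$ whenever $\varphi$ is a product of a test function of $(t,x)$ and a test function of $v$. By uniform approximation the same holds for every continuous $\varphi$ with compact support. The remaining terms of \eqref{E:weak} are linear.
\end{proof}

\subsection{Tightness criterion}

\begin{lemma}\label{L:tight}
Let $(\nu_n)$ be translation invariant probability measures on $\Zc$ with the same marginal $\mu$ on $\Dc$. Assume that $|U(t)|_2\le C$ under $\nu_n$, for all $n$ and almost all $t$. Then $(\nu_n)$ is tight. Along a subsequence there are random variables $Z_n$ with laws $\nu_n$ which converge in $\Zc$ almost surely. The law of their limit is translation invariant and has the marginal $\mu$ on $\Dc$.
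\end{lemma}

\begin{proof}
By \eqref{E:mean}, the expectation of $\|U\|_{\Hc}^2$ is bounded in $n$. Closed balls are compact in $\Hc_w$, the space $\Kc^\N$ is compact, and $\mu$ is tight. Tightness now follows from the Chebyshev inequality, and Theorem \ref{T:Jak} provides $Z_n\to Z$. For bounded continuous $\Psi$ we have $\Ex\Psi(\tau_yZ_n)=\Ex\Psi(Z_n)$, and this equality passes to the limit. The marginal is identified in the same way.
\end{proof}

\section{Vlasov equations with homogeneous random data}\label{S:statement}

\subsection{Statement of the problem}
Let $\mu$ be a probability measure on $\Dc$, and let $\rho_0$ and $j_0$ be the charge and the current of $f_0$.

\medskip\noindent
\textbf{Assumptions.}
\begin{itemize}
\item[(A.1)] The measure $\mu$ is translation invariant.
\item[(A.2)] $\Ec_0:=\frac12\M\bigl[\int|v|^2f_0\,dv+|U_0|^2\bigr]<\infty$.
\item[(A.3)] Almost surely, $\diver E_0=\rho_0-1$ and $\diver B_0=0$. In the case of (VP), also $\curl E_0=0$ and $B_0=0$.
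\end{itemize}
If $\zeta\ge1_Q$ is a test function, then $\int_Q\rho_0\le\int\zeta-\int\nabla\zeta\cdot E_0$. Together with Lemma \ref{L:hom}(a) this gives
\begin{equation}\label{E:mass}
 \int_Q\rho_0\,dx\in L^2(\mu),\qquad\M[\rho_0]=1 .
\end{equation}

Under these assumptions alone the product $fE$ need not be locally integrable. We therefore cut the datum into layers. Let
\[
 \beta_k(s):=\min\{(s-k+1)_+,1\},\quad k=1,2,\dots,\qquad\text{so that}\quad\sum_{k>K}\beta_k(s)=(s-K)_+ .
\]

\begin{definition}\label{D:weak}
A \textbf{weak solution} with datum $(f_0,U_0)\in\Dc$ is a pair $(f,U)$ such that
\begin{itemize}
\item $(1+|v|^2)f\in L^1((0,R)\times\ball_R\times\R^3)$ and $U\in L^2((0,R)\times\ball_R)$ for all $R$;
\item $f=\sum_{k\ge1}f^k$, where $0\le f^k\le1$ and $f^k$ solves the Vlasov equation with field $U$ and datum $\beta_k(f_0)$;
\item equations \eqref{E:M}, respectively \eqref{E:P}, and $\partial_t\rho+\diver j=0$, $\rho(0)=\rho_0$, hold in the sense of distributions.
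\end{itemize}
\end{definition}

If $f\in L^2_{loc}([0,\infty)\times\R^6)$, we may sum over $k$, and then $f$ itself satisfies \eqref{E:weak}. By the continuity equation, $\rho(t)$ is defined for every $t$ as a distribution through
\begin{equation}\label{E:rho_t}
 \int\rho(t)\psi\,dx=\int\rho_0\psi\,dx+\int_0^t\!\!\int j\cdot\nabla\psi\,dx\,ds .
\end{equation}

\begin{definition}\label{D:stat}
A \textbf{homogeneous statistical solution} with initial law $\mu$ consists of a homogeneous probability space and of homogeneous fields $f_0,U_0,(f^k),U$ on it, such that $(f_0,U_0)$ has the law $\mu$ and $(\sum_kf^k,U)$ is almost surely a weak solution with datum $(f_0,U_0)$.
\end{definition}

\subsection{Examples}

\begin{example}\label{X:range}
Let $f_0$ be homogeneous with a finite range of dependence in $x$. Assume that $\M[\int|v|^2f_0\,dv]<\infty$, $\rho_0,j_0\in\LL^2$ and $\M[\rho_0]=1$. The covariance of $\sigma_0=\rho_0-1$ is bounded and has compact support. Hence the finite measure $m_{\sigma_0}$ has a bounded density, and $\int|\xi|^{-2}dm_{\sigma_0}<\infty$ because the dimension is three. By \eqref{E:spec}, the fields $-\nabla Y_\lambda*\sigma_0$ converge in $\LL^2$ to a field $E_0$. With $B_0=0$, assumptions (A.1)--(A.3) hold. One may take $f_0=\sum_pg(x-p,v)$, where $p$ runs over a Poisson process of unit intensity and $g$ is a bounded probability density with compact support.
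\end{example}

\begin{example}\label{X:qp}
Let $F(v)$ be a probability density with finite second moment, let $\xi_1,\dots,\xi_m\in\R^3\setminus\{0\}$ and $\sum|c_l|\le1$. Put $B_0=0$ and
\[
 f_0=\Bigl(1+\sum_lc_l\cos(\xi_l\cdot x+\theta_l)\Bigr)F(v),\qquad E_0=\sum_lc_l\frac{\xi_l}{|\xi_l|^2}\sin(\xi_l\cdot x+\theta_l).
\]
If the phases $\theta_l$ are independent and uniformly distributed, then (A.1)--(A.3) hold.
\end{example}

\section{Existence of solutions}\label{S:existence}

\begin{theorem}\label{T:main}
Let assumptions \textup{(A.1)--(A.3)} hold. Then \textup{(VM)}, respectively \textup{(VP)}, has a homogeneous statistical solution on $[0,\infty)$ with initial law $\mu$. For every $p\in(1,\infty)$ and almost all $t$,
\begin{equation}\label{E:energy}
 \frac12\M\Bigl[\int|v|^2f(t)\,dv+|U(t)|^2\Bigr]\le\Ec_0,\qquad
 \M\Bigl[\int f(t)^p\,dv\Bigr]\le\M\Bigl[\int f_0^p\,dv\Bigr].
\end{equation}
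In the case of \textup{(VP)} this solution has the following additional properties.
\begin{itemize}
\item[(i)] $E$ is the Coulomb field of $\rho-1$, that is, for every $T$,
\[
 \lim_{\lambda\to0}\int_0^T\bigl|E(t)+\nabla Y_\lambda*(\rho(t)-1)\bigr|_2^2\,dt=0 .
\]
\item[(ii)] There is an absolute constant $C$ such that for all $t\ge0$ and $\psi\in C_c^\infty(\R^3)$,
\begin{multline*}
 \Ex\Bigl|\int(\rho(t)-1)\psi\,dx-\cos t\int(\rho_0-1)\psi\,dx-\sin t\int j_0\cdot\nabla\psi\,dx\Bigr|\\
 \le C\Ec_0\,t\sum_{m=2}^4\|\nabla^m\psi\|_1 .
\end{multline*}
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:ae}
For $\mu$-almost every datum there exists a global weak solution. If $\M[\int f_0^2\,dv]<\infty$, it satisfies \eqref{E:V} in the sense of distributions.
\end{corollary}

The next two statements concern the solution of (VP) given by Theorem \ref{T:main}. They are proved in Appendices C and D.

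\begin{corollary}\label{C:ren}
Assume that $\M[\int f_0^p\,dv]<\infty$ for some $p>1$. Then, almost surely, $\beta(f)$ solves the Vlasov equation with datum $\beta(f_0)$ for every bounded $\beta\in C^1$. For almost all $t$ and every Borel function $\beta\ge0$ with $\beta(0)=0$,
\[
 \M\Bigl[\int\beta(f(t))\,dv\Bigr]=\M\Bigl[\int\beta(f_0)\,dv\Bigr].
\]
Moreover, with $F(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, for almost all $t$,
\[
 \M\Bigl[\int|f(t)-F|\,dv\Bigr]^2+|E(t)|_2^2\le2\,\M\Bigl[\int f_0\log\frac{f_0}{F}\,dv\Bigr]+|E_0|_2^2 .
\]
\end{corollary}

\begin{corollary}\label{C:waves}
Let the datum be as in Example \ref{X:range}, and assume that $\kappa^2:=\int\M[\sigma_0\,\sigma_0(\cdot+y)]\,dy>0$. For $\psi\in C_c^\infty(\R^3)$ put
\[
 X_R(t):=R^{-3/2}\int\psi(x/R)\,(\rho(t,x)-1)\,dx .
\]
As $R\to\infty$, the finite-dimensional distributions of $X_R$ converge to those of $t\mapsto X\cos t$, where $X$ is a centred Gaussian variable with variance $\kappa^2\|\psi\|_2^2$. Moreover, there is $c>0$ such that $|E(t)|_1\ge c/(1+t)$ for almost all $t$ with $|\cos t|\ge\frac12$.
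\end{corollary}

\subsection{Regularized equations}
Until Section \ref{S:proof} we work on $(\Dc,\mu)$. For $\eps\in(0,\frac12]$ let
\[
 h_\eps(v):=\begin{cases}\frac12|v|^2,&|v|\le1/\eps,\\[2pt] \frac{|v|}{\eps}-\frac1{2\eps^2},&|v|>1/\eps,\end{cases}
 \qquad a_\eps(v):=\nabla h_\eps(v)=v\min\Bigl\{1,\frac1{\eps|v|}\Bigr\}.
\]
One checks directly that
\begin{equation}\label{E:h}
 |v||a_\eps|\le2h_\eps,\qquad|v-a_\eps|\le\eps h_\eps,\qquad 1+|a_\eps|\le\frac4Rh_\eps\quad\text{for }|v|\ge R\ge1 .
\end{equation}
Given an integer $N=N(\eps)\ge1/\eps$, we consider the equation
\begin{equation}\label{E:Veps}
\begin{gathered}
 \partial_tf^\eps+a_\eps\cdot\nabla_xf^\eps+(E^\eps+a_\eps\times B^\eps)\cdot\nabla_vf^\eps=0,\\
 f^\eps(0)=f_0^\eps:=\min\{f_0,N\}\,1_{\{|v|\le N\}},
\end{gathered}
\end{equation}
and we put
\[
 \rho^\eps=\int f^\eps dv,\qquad\sigma^\eps=\rho^\eps-1,\qquad j^\eps=\int a_\eps f^\eps dv,\qquad P^\eps=\int vf^\eps dv .
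\]

\medskip\noindent
\emph{The case of} (VM). We mollify the coupling, as is customary, cf.\ \cite{DL1}. Let $\eta_\eps\ge0$ be an even smooth mollifier supported in $\ball_\eps$. We put $U^\eps=\eta_\eps*W$, where $W=(W_1,W_2)$ solves
\begin{equation}\label{E:Meps}
\begin{gathered}
 \partial_tW_1=\curl W_2-\eta_\eps*j^\eps,\qquad\partial_tW_2=-\curl W_1,\\
 W(0)=\eta_\eps*\bigl(U_0\min\{1,N/|U_0|\}\bigr).
\end{gathered}
\end{equation}
The divergence constraints are not imposed at this stage.

\medskip\noindent
\emph{The case of} (VP). We modify the Laplacian at both large and small scales, keeping it a local operator. Let
\[
 L_\eps=\eps^2-\Delta-\eps^2\Delta^3,\qquad\ell_\eps(\xi)=\eps^2+|\xi|^2+\eps^2|\xi|^6,\qquad
 \widehat{G_\eps}=\ell_\eps^{-1},\qquad\widehat{\Gamma_\eps}=\ell_\eps^{-1/2}.
\]
The functions $\ell_\eps^{-1}$ and $\ell_\eps^{-1/2}$ are smooth. Together with all their derivatives they are $O(|\xi|^{-6})$ and $O(|\xi|^{-3})$, respectively. Hence $G_\eps\in C^2$, its derivatives of order at most two are $O((1+|x|)^{-4})$, and $(1+|x|)^4(|\Gamma_\eps|+|\nabla\Gamma_\eps|)\in L^2$. We put
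\begin{equation}\label{E:Peps}
 \phi^\eps=G_\eps*\sigma^\eps,\qquad E^\eps=-\nabla\phi^\eps,\qquad B^\eps=0 .
\end{equation}
By Lemma \ref{L:hom}(c), \eqref{E:mass} and dominated convergence, we can and do choose $N(\eps)$ so large that
\begin{equation}\label{E:N}
 |\Gamma_\eps*(\rho^\eps(0)-\rho_0)|_2\le\eps .
\end{equation}

\begin{lemma}\label{L:approx}
For every $d\in\Dc$ the regularized problem has a global solution in which $f^\eps$ is transported by a volume preserving flow. On every interval $[0,T]$, the support of $f^\eps$ in $v$ and the functions $U^\eps$, $\nabla_{t,x}U^\eps$, $W$, $\nabla_{t,x}W$ are bounded independently of $d$. The map
\[
 S_\eps:\Dc\to\Zc,\qquad S_\eps(d)=\bigl(d,(\beta_k(f^\eps))_{k\ge1},U^\eps\bigr),
\]
is continuous and commutes with translations.
\end{lemma}

The proof is given in Appendix A. In particular, all the fields introduced above are homogeneous.

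\subsection{A priori estimates}
Put $\Ec_\eps:=\Ec_0+\eps|E_0|_2+\eps^2/2$.

\begin{lemma}\label{L:apriori}
For all $t\ge0$ and every continuous nondecreasing $\Phi$ with $\Phi(0)=0$,
\begin{gather}
 \M\Bigl[\int h_\eps f^\eps(t)\,dv\Bigr]+\frac12|U^\eps(t)|_2^2\le\Ec_\eps,\label{E:en_eps}\\
 \M\Bigl[\int\Phi(f^\eps(t))\,dv\Bigr]\le\M\Bigl[\int\Phi(f_0)\,dv\Bigr].\label{E:cas_eps}
\end{gather}
In the case of \textup{(VP)} we also have
\begin{equation}\label{E:phi}
 \int\ell_\eps\,dm_{\phi^\eps(t)}\le2\Ec_\eps .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\eps$ from the functions. The function $\Phi(f)$ is a bounded solution of the transport equation in \eqref{E:Veps} with bounded support in $v$. We integrate in $v$ and take the mean. By \eqref{E:mean} the flux term vanishes, and \eqref{E:cas_eps} follows since $f_0^\eps\le f_0$. In the same way, using $a\cdot(a\times B)=0$, we get
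\[
 \frac d{dt}\M\Bigl[\int hf\,dv\Bigr]=\M[j\cdot E].
\]

For (VM), equations \eqref{E:Meps} give $\partial_t\frac12|W|^2+\diver(W_1\times W_2)=-W_1\cdot\eta*j$. Convolution with $\eta$ is a symmetric contraction of $\LL^2$. Hence $\frac d{dt}\frac12|W|_2^2=-\M[j\cdot E]$, $|U|_2\le|W|_2$ and $|W(0)|_2\le|U_0|_2$. This proves \eqref{E:en_eps}.

For (VP), let
\[
 V(t):=\tfrac12\M[\sigma\phi]=\tfrac12|\Gamma*\sigma|_2^2=\tfrac12\int\ell\,dm_\phi\ \ge\ \tfrac12|E|_2^2 .
\]
Since $\sigma(t)-\sigma(s)=-\diver\int_s^tj\,dr$, the symmetry of $G$ and Lemma \ref{L:hom}(a) give
\begin{align*}
 V(t)-V(s)&=\tfrac12\M\bigl[(\sigma(t)-\sigma(s))(\phi(t)+\phi(s))\bigr]\\
 &=-\tfrac12\int_s^t\M\bigl[j(r)\cdot(E(t)+E(s))\bigr]\,dr .
\end{align*}
Thus $V$ is locally Lipschitz and $V'=-\M[j\cdot E]$ almost everywhere. Finally, $|\xi|\ell^{-1/2}\le1$, so $|\Gamma*\diver E_0|_2\le|E_0|_2$ by \eqref{E:spec}. By \eqref{E:N} we obtain $V(0)\le\frac12(|E_0|_2+\eps)^2$. This proves \eqref{E:en_eps} and \eqref{E:phi}.
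\end{proof}

\subsection{The infrared estimate}
In this subsection we consider only (VP). Multiplying \eqref{E:Veps} by $v$ and writing $\rho^\eps=1+\sigma^\eps$, we obtain for every Schwartz vector field $\zeta$
\begin{gather*}
 \frac d{dt}\int\zeta\cdot P^\eps dx=\int\zeta\cdot E^\eps dx+D_t^\eps(\zeta),\\
 D_t^\eps(\zeta):=\iint f^\eps\,v\cdot(a_\eps\cdot\nabla)\zeta\,dv\,dx+\int\sigma^\eps\zeta\cdot E^\eps dx .
\end{gather*}
The point of the next lemma is that only derivatives of $\zeta$ appear in the bound.

\begin{lemma}\label{L:stress}
There is an absolute constant $C$ such that
\[
 \Ex|D_t^\eps(\zeta)|\le C\Ec_\eps\sum_{m=1}^3\|\nabla^m\zeta\|_1,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
The first term of $D_t^\eps$ is estimated by \eqref{E:h}, \eqref{E:en_eps} and \eqref{E:mean}. In the second one, $\phi=\phi^\eps$ and $L_\eps\phi=\sigma^\eps$ are bounded. By elliptic regularity, $\phi$ is bounded in $H^6$ on unit balls, uniformly in their centre and in the datum. Let $w=\frac12(\eps^2\phi^2+|\nabla\phi|^2+\eps^2|\nabla\Delta\phi|^2)$. Integration by parts gives
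\begin{align*}
 \int(L_\eps\phi)\,\zeta\cdot\nabla\phi\,dx={}&-\int w\diver\zeta\,dx+\sum_{i,l}\int\partial_i\phi\,\partial_l\phi\,\partial_l\zeta_i\,dx\\
 &+\eps^2\sum_i\int\nabla\Delta\phi\cdot[\nabla\Delta,\zeta_i]\,\partial_i\phi\,dx .
\end{align*}
The commutator term $[\nabla\Delta,\zeta_i]\partial_i\phi$ is a sum of products $\partial^\alpha\zeta_i\,\partial^\gamma\phi$ with $1\le|\alpha|,|\gamma|\le3$. For such $\gamma$ we have $\eps^2|\xi|^{2|\gamma|}\le\ell_\eps(\xi)$. Hence, by \eqref{E:phi}, each of the numbers $\M[w]$, $|\nabla\phi|_2^2$ and $\eps^2|\partial^\gamma\phi|_2^2$ is at most $2\Ec_\eps$. The assertion follows from \eqref{E:mean} and the Schwarz inequality.
\end{proof}

Fix $t>0$ and a Schwartz function $\psi$. Let $\psi_1(s),\psi_2(s)$ be Schwartz functions, continuously differentiable in $s$, such that
\[
 \psi_2'=-\psi_1,\qquad\psi_1(t)=\psi,\qquad\psi_2(t)=0 .
\]
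Differentiating $\int\sigma^\eps\psi_1\,dx+\int P^\eps\cdot\nabla\psi_2\,dx$ with respect to $s$, we obtain
\begin{equation}\label{E:Duhamel}
\begin{split}
 \int\sigma^\eps(t)\psi\,dx={}&\int\sigma^\eps(0)\psi_1(0)\,dx+\int P^\eps(0)\cdot\nabla\psi_2(0)\,dx\\
 &+\int_0^t\!\!\int(\sigma^\eps\psi_1'+E^\eps\cdot\nabla\psi_2)\,dx\,ds+r^\eps,
\end{split}
\end{equation}
where $r^\eps=\int_0^t\bigl[D^\eps_s(\nabla\psi_2)+\int(j^\eps-P^\eps)\cdot\nabla\psi_1\,dx\bigr]ds$. By Lemma \ref{L:stress}, \eqref{E:h} and \eqref{E:en_eps},
\begin{equation}\label{E:rem}
 \Ex|r^\eps|\le C\Ec_\eps\int_0^t\Bigl(\sum_{m=2}^4\|\nabla^m\psi_2\|_1+\eps\|\nabla\psi_1\|_1\Bigr)ds .
\end{equation}

Let $\zeta$ now be a real even Schwartz function with $\widehat\zeta\in C_c^\infty(\ball_1)$ and $\widehat\zeta(0)=1$. Put $\zeta_R=R^{-3}\zeta(\cdot/R)$ for $R\ge1$.

\begin{lemma}\label{L:IR}
For every $T>0$,
\[
 \lim_{R\to\infty}\ \limsup_{\eps\to0}\ \sup_{t\le T}\ \Ex\Bigl|\int\zeta_RE^\eps(t)\,dx\Bigr|=0 .
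\]
\end{lemma}

\begin{proof}
The constants below may depend on $T$, $\zeta$ and $\Ec_0$, but not on $\eps$, $R$, $s$ or $t$. For $\psi=\partial_iG_\eps*\zeta_R$ we have $\int\zeta_RE_i^\eps(t)\,dx=\int\sigma^\eps(t)\psi\,dx$. Let $\varpi(\xi)=|\xi|\,\ell_\eps(\xi)^{-1/2}\in[0,1]$ and define
\[
 \widehat{\psi_1}(s)=\cos((t-s)\varpi)\,\widehat\psi,\qquad
 \widehat{\psi_2}(s)=\frac{\sin((t-s)\varpi)}{\varpi}\,\widehat\psi .
\]
Both multipliers are smooth functions of $\varpi^2$, so $\psi_1$ and $\psi_2$ are Schwartz functions. Moreover $\psi_1'=-G_\eps*\Delta\psi_2$, while $\int E^\eps\cdot\nabla\psi_2\,dx=\int\sigma^\eps\,G_\eps*\Delta\psi_2\,dx$. Thus the double integral in \eqref{E:Duhamel} vanishes.

\smallskip
\emph{The remainder.} For $|\xi|\le1$ we have $|\partial^\alpha\ell_\eps^{-1}|\le C_\alpha(\eps+|\xi|)^{-2-|\alpha|}$, and hence $|\partial^\alpha\varpi^2|\le C_\alpha|\xi|^{-|\alpha|}$. Let $K$ be a derivative of order $m\in\{1,\dots,4\}$ of $\psi_1(s)$ or $\psi_2(s)$. Then $\widehat K$ is supported in $\ball_{1/R}$ and
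\begin{equation}\label{E:symbol}
 |\partial^\alpha\widehat K(\xi)|\le C_\alpha\frac{|\xi|^{m+1}}{(\eps+|\xi|)^2}\,|\xi|^{-|\alpha|}.
\end{equation}
A function supported in $\{r/2\le|\xi|\le2r\}$, whose derivatives of order $|\alpha|\le4$ are bounded by $Ar^{-|\alpha|}$, is the Fourier transform of a function with $L^1$ norm at most $CA$. A dyadic decomposition therefore gives
\[
 \|K\|_1\le C\sum_{2^{-l}\le2/R}\frac{2^{-l(m+1)}}{(\eps+2^{-l})^2}\le
 \begin{cases}C\log(1/\eps),&m=1,\\ C/R,&m\ge2.\end{cases}
\]
By \eqref{E:rem}, $\Ex|r^\eps|\le C(R^{-1}+\eps\log(1/\eps))$.

\smallskip
\emph{The initial terms.} Let $K$ be $\nabla\psi_1(0)$ or $\nabla\psi_2(0)$. By \eqref{E:symbol} with $m=1$, Theorem \ref{T:Mikhlin} and Lemma \ref{L:hom}(b),
\begin{equation}\label{E:43}
 \Ex\Bigl|\int K\cdot g\,dx\Bigr|\le C|g|_{4/3},\qquad g\in\LL^{4/3}.
\end{equation}
If $g\in\LL^2$, then by \eqref{E:spec} the left-hand side is at most $C\,m_g(\{0<|\xi|\le1/R\})^{1/2}$, because $\widehat K(0)=0$. Since $\LL^2$ is dense in $\LL^{4/3}$, we infer that
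\begin{equation}\label{E:low}
 \lim_{R\to\infty}\ \sup_{\eps,\ t\le T}\ \Ex\Bigl|\int K\cdot g\,dx\Bigr|=0,\qquad g\in\LL^{4/3}.
\end{equation}

Write $\sigma^\eps(0)=\diver E_0+(\rho^\eps(0)-\rho_0)$. The contribution of $\diver E_0$ to \eqref{E:Duhamel} is covered by \eqref{E:low} with $g=E_0$. Next, $\psi_1(0)=\Gamma_\eps*\psi_3$ for a Schwartz function $\psi_3$ with $|\widehat{\psi_3}|\le\sup|\widehat\zeta|$. By \eqref{E:spec} and \eqref{E:N}, the contribution of $\rho^\eps(0)-\rho_0$ is at most $C\eps$ in $L^2(\mu)$.

Finally, let $\chi$ be an even Schwartz function with $\widehat\chi=1$ on $\ball_1$. In \eqref{E:Duhamel} we may replace $P^\eps(0)$ by $\chi*P^\eps(0)$. We have
\[
 |\chi*P^\eps(0)|\le(|\chi|*\rho_0)^{1/2}\Bigl(|\chi|*\int|v|^2f_0\,dv\Bigr)^{1/2}.
\]
The first factor belongs to $\LL^4$ by Lemma \ref{L:hom}(c) and \eqref{E:mass}, and the second one to $\LL^2$. By dominated convergence, $\chi*P^\eps(0)\to\chi*j_0$ in $\LL^{4/3}$ as $\eps\to0$. It remains to apply \eqref{E:43} to the difference and \eqref{E:low} to $g=\chi*j_0$.
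\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}
By Lemmas \ref{L:approx} and \ref{L:apriori}, the laws of $S_\eps$ under $\mu$ satisfy the assumptions of Lemma \ref{L:tight}. Hence there are $\eps_n\to0$ and, on some probability space, random variables
\[
 Z_n=\bigl(d_n,(f_n^k)_k,U_n\bigr)\longrightarrow Z=\bigl(d,(f^k)_k,U\bigr)\quad\text{in }\Zc\text{ almost surely,}
\]
such that $Z_n$ has the law of $S_{\eps_n}$. The graph of $S_{\eps_n}$ is measurable, so $Z_n=S_{\eps_n}(d_n)$ almost surely. Thus $f_n=\sum_kf_n^k$ and $U_n$ solve the regularized problem with datum $d_n$, and all the estimates above apply to them. We use the subscript $n$ for the associated fields and write $d=(f_0,U_0)$, $f=\sum_kf^k$.

Since $d_n\to d$ in $\Dc$, the regularized data converge as well. Namely, almost surely $f_n^k(0)\to\beta_k(f_0)$, $\rho_n(0)\to\rho_0$ and $P_n(0)\to j_0$ in $L^1_{loc}$, and for (VM) also $U_n(0)\to U_0$ in $L^2_{loc}$.

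\medskip\noindent
\textbf{Step 1. The Vlasov equation and the estimates.} Since $a_{\eps}(v)=v$ for $|v|\le1/\eps$, Theorem \ref{T:closed} shows that almost surely each $f^k$ solves the Vlasov equation with field $U$ and datum $\beta_k(f_0)$.

Let $I$ be a bounded time interval. For fixed $K$ and $R$, weak lower semicontinuity gives
\begin{multline*}
 \int_I\!\int_Q\Bigl(\int_{|v|\le R}\frac{|v|^2}2\sum_{k\le K}f^k\,dv+\frac{|U|^2}2\Bigr)dx\,dt\\
 \le\liminf_{n\to\infty}\int_I\!\int_Q\Bigl(\int h_{\eps_n}f_n\,dv+\frac{|U_n|^2}2\Bigr)dx\,dt .
\end{multline*}
We let $K,R\to\infty$ and use the Fatou lemma and \eqref{E:en_eps}. As $I$ is arbitrary, the first inequality in \eqref{E:energy} follows. The second one follows in the same way from \eqref{E:cas_eps} and the convexity of $s\mapsto s^p$. Taking $\Phi(s)=(s-K)_+$ in \eqref{E:cas_eps}, we similarly obtain for almost all $t$
\[
 \M\Bigl[\sum_{k>K}\int f^k(t)\,dv\Bigr]\le\delta_K:=\M\Bigl[\int(f_0-K)_+\,dv\Bigr],
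\]
and the same bound holds for $f_n^k$. By \eqref{E:mass}, $\delta_K\to0$ as $K\to\infty$.

\medskip\noindent
\textbf{Step 2. The charge and the current.} Let $\varphi(t,x)$ be bounded and measurable with compact support. We claim that
\begin{equation}\label{E:conv}
 \iint\rho_n\varphi\,dx\,dt\to\iint\rho\varphi\,dx\,dt,\qquad\iint j_n\varphi\,dx\,dt\to\iint j\varphi\,dx\,dt\qquad\text{in }L^1(\Pb).
\end{equation}
In the definitions of $\rho_n,j_n,\rho,j$, keep only the layers $k\le K$ and the velocities $|v|\le R$. The resulting integrals are bounded by a constant and converge almost surely. By \eqref{E:h}, Step 1 and \eqref{E:mean}, the discarded parts have $L^1(\Pb)$ norm at most
\[
 \bigl(4\Ec_{1/2}/R+(1+R)\delta_K\bigr)\|\varphi\|_{L^1}.
\]
We choose first $R$ and then $K$ large. This proves \eqref{E:conv}. In particular, $\partial_t\rho+\diver j=0$ with $\rho(0)=\rho_0$.

\medskip\noindent
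\textbf{Step 3. The field equations.} For (VM), $U_n$ satisfies the evolution equations in \eqref{E:M} with the current $\eta_{\eps_n}*\eta_{\eps_n}*j_n$. We move the mollifiers to the test function. Since $|j_n(t)|_1$ is bounded, the error made by removing them tends to zero in $L^1(\Pb)$. By \eqref{E:conv}, $U$ satisfies these equations with current $j$ and datum $U_0$. Together with the continuity equation, they show that $\diver E-\rho$ and $\diver B$ keep their initial values. These are $-1$ and $0$ by (A.3).

For (VP), clearly $B=0$ and $\curl E=0$. For $\psi\in C_c^\infty(\R^3)$, the equation $L_\eps\phi^\eps=\sigma^\eps$ and \eqref{E:phi} give, at every time,
\begin{equation}\label{E:Gauss}
 \Ex\Bigl|\int(\sigma_n\psi+E_n\cdot\nabla\psi)\,dx\Bigr|=\eps_n^2\,\Ex\Bigl|\int\phi_n(\psi-\Delta^3\psi)\,dx\Bigr|\le C_\psi\eps_n .
\end{equation}
By \eqref{E:conv} we obtain $\diver E=\rho-1$.

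It suffices to check all these equations on countably many test functions. Therefore the law of $Z$ is carried by a Borel set $\mathcal S\subset\Zc$ consisting of weak solutions with their data. The space $\Zc$ with this law and the coordinate fields form a homogeneous statistical solution.

\medskip\noindent
\textbf{Step 4. Proof of (i).} Let $\theta$ be bounded on $(0,T)$ and put $g=\int_0^T\theta E\,dt\in\LL^2$. The functional $U\mapsto\int_0^T\!\int\theta\zeta_RE\,dx\,dt$ is continuous on $\Hc_w$. By the Fatou lemma and Lemma \ref{L:IR},
\[
 |\zeta_R*g|_1=\Ex\Bigl|\int\zeta_Rg\,dx\Bigr|\to0\qquad\text{as }R\to\infty .
\]
By \eqref{E:ergodic}, $\langle g\rangle=0$. As $\theta$ is arbitrary, the $L^2(0,T)$-valued field $E$ has zero spatial mean. Assertion (i) now follows from the identity in Lemma \ref{L:hom}(d) and from \eqref{E:ergodic}.

\medskip\noindent
\textbf{Step 5. Proof of (ii).} We use \eqref{E:Duhamel} with $\psi_1(s)=\cos(t-s)\psi$ and $\psi_2(s)=\sin(t-s)\psi$. Then $\psi_1'=\psi_2$, so by \eqref{E:Gauss} the double integral in \eqref{E:Duhamel} is $O(\eps_n)$ in $L^1(\Pb)$. By \eqref{E:rem},
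\begin{multline*}
 \Ex\Bigl|\int\sigma_n(t)\psi\,dx-\cos t\int\sigma_n(0)\psi\,dx-\sin t\int P_n(0)\cdot\nabla\psi\,dx\Bigr|\\
 \le C\Ec_{\eps_n}t\sum_{m=2}^4\|\nabla^m\psi\|_1+O(\eps_n).
\end{multline*}
By \eqref{E:rho_t}, its analogue for $\rho_n$, and \eqref{E:conv}, the three integrals converge in probability to those in (ii). The Fatou lemma completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{C:ae}]
The projection of $\mathcal S$ to $\Dc$ is an analytic set of full $\mu$-measure. If $\M[\int f_0^2\,dv]<\infty$, then by \eqref{E:energy} we may assume that $f\in L^2_{loc}$ on $\mathcal S$.
\end{proof}

\section{Appendix A: Proof of Lemma \ref{L:approx}}

\noindent
Fix $\eps$, $N$ and $T$. The constants below depend only on these numbers. Let $U$ be a bounded continuous field on $[0,T]\times\R^3$ which is uniformly Lipschitz in $x$. The vector field $(a_\eps,E+a_\eps\times B)$ is bounded, Lipschitz and divergence free. Let $(X,V)(t,z)$, $z=(y,v)$, be its flow. The flow preserves volume and
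\begin{equation}\label{E:speed}
 |X(t,z)-y|\le T/\eps .
\end{equation}

For (VP) define
\[
 \Tc U(t,x):=\Bigl(-\int\nabla G_\eps(x-X(t,z))f_0^\eps(z)\,dz,\ 0\Bigr).
\]
For (VM) let $\mathcal G(t,x)$ be the $6\times6$ matrix solution of the source-free evolution equations in \eqref{E:Meps} with $\mathcal G(0)=\eta_\eps I$. It is smooth and vanishes for $|x|>t+\eps$. Define $\Tc U:=\eta_\eps*W$, where
\begin{align*}
 W(t,x)={}&\bigl(\mathcal G(t)*(U_0\min\{1,N/|U_0|\})\bigr)(x)\\
 &-\int_0^t\!\!\int\mathcal G(t-s,x-X(s,z))\bigl(a_\eps(V(s,z)),0\bigr)f_0^\eps(z)\,dz\,ds .
\end{align*}
A fixed point of $\Tc$, together with the density $f^\eps$ transported by its flow, solves the regularized problem.

The kernels and their first derivatives are $O((1+|x|)^{-4})$, and $\int f_0^\eps\,dv\le C$. By \eqref{E:speed}, the functions $\Tc U$, $W$ and their first derivatives in $(t,x)$ are bounded by a constant $C_1$ which depends neither on $U$ nor on the datum. If $U$ and $U'$ obey this bound, then by the Gronwall lemma their flows differ at time $t$ by at most $C\int_0^t\|U-U'\|_\infty\,ds$. Using \eqref{E:speed} and the mean value theorem, we get
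\[
 \|\Tc U(t)-\Tc U'(t)\|_\infty\le C\int_0^t\|U(s)-U'(s)\|_\infty\,ds .
\]
Hence the iterates $\Tc^n0$ converge to the unique fixed point, uniformly in $(t,x)$ and in the datum. By uniqueness the solutions for different $T$ agree. On the support of $f^\eps$ we have $|v|\le N+C_1T$.

By induction, each iterate commutes with translations and depends continuously on $d\in\Dc$ for locally uniform convergence. The same is therefore true of the fixed point and of its flow. Since
\[
 \iint\beta_k(f^\eps)\varphi\,dz\,dt=\iint\beta_k(f_0^\eps)\,\varphi(t,X,V)\,dz\,dt ,
\]
the map $S_\eps$ is continuous and commutes with translations. \qed

\section{Appendix B: Quoted results}

\begin{theorem}[Jakubowski {\cite[Theorem 2]{Jak}}]\label{T:Jak}
Let $\mathcal X$ be a topological space whose points are separated by countably many continuous real functions. Every tight sequence of probability measures on $\mathcal X$ has a subsequence which is the sequence of laws of almost surely convergent $\mathcal X$-valued random variables.
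\end{theorem}

\begin{theorem}[Velocity averaging, DiPerna and Lions \cite{DL1}]\label{T:avg}
Let $g,G_0,G_1\in L^2(\R\times\R^6)$ and $\partial_tg+v\cdot\nabla_xg=G_0+\diver_vG_1$. Then for $\psi\in C_c^\infty(\R^3)$,
\[
 \Bigl\|\int g\psi\,dv\Bigr\|_{H^{1/4}(\R\times\R^3)}\le C_\psi\bigl(\|g\|_{L^2}+\|G_0\|_{L^2}+\|G_1\|_{L^2}\bigr).
\]
\end{theorem}

\begin{theorem}[Renormalization, DiPerna and Lions \cite{DL2}]\label{T:ren}
Let $b\in L^1_{loc}([0,\infty);W^{1,1}_{loc}(\R^n))$ be divergence free, and let $g_1,\dots,g_m$ be bounded weak solutions of $\partial_tg+b\cdot\nabla g=0$. Then for $\beta\in C^1(\R^m)$ the function $\beta(g_1,\dots,g_m)$ is a weak solution with datum $\beta(g_1(0),\dots,g_m(0))$.
\end{theorem}

\begin{theorem}[Mikhlin, see \cite{Gr}]\label{T:Mikhlin}
Let $1<p<\infty$ and $|\partial^\alpha\widehat K(\xi)|\le A|\xi|^{-|\alpha|}$ for $\xi\in\R^3\setminus\{0\}$ and $|\alpha|\le2$. Then $\|K*u\|_p\le C_pA\|u\|_p$.
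\end{theorem}

\section{Appendix C: Proof of Corollary \ref{C:ren}}

\noindent
Splitting the velocity integral at a suitable radius gives
\[
 \rho^r\le C\int(f^p+|v|^2f)\,dv,\qquad r=\frac{5p-3}{3p-1}\in(1,2).
\]
By \eqref{E:energy}, $\rho\in L^r_{loc}([0,\infty)\times\R^3)$ almost surely. Since $\Delta E=\nabla\rho$, elliptic regularity gives $E\in L^r_{loc}([0,\infty);W^{1,r}_{loc})$. Thus Theorem \ref{T:ren} applies to $b=(v,E)$ and to the layers $f^k$.

Let $g$ be a homogeneous solution of the Vlasov equation with $0\le g\le C\min\{1,f\}$, and let its datum satisfy $0\le g_0\le Cf_0$. We claim that
\begin{equation}\label{E:cons}
 \M\Bigl[\int g(t)\,dv\Bigr]=\M\Bigl[\int g_0\,dv\Bigr]\qquad\text{for almost all }t .
\end{equation}
In \eqref{E:weak} take $\varphi=\theta(t)\zeta(x)\chi(v/R)$, where $\chi\in C_c^\infty(\ball_2)$ equals $1$ on $\ball_1$, and take the expectation. The term with $\nabla_x\varphi$ vanishes by \eqref{E:mean}. The field $g_R=\int_{R\le|v|\le2R}g\,dv$ satisfies $g_R\le CR^3$ and $\M[g_R]\le CR^{-2}$, so $|g_R|_2\le CR^{1/2}$. Hence the force term is bounded by $CR^{-1}\int|\theta|\,|E|_2|g_R|_2\,dt\le CR^{-1/2}$. Letting $R\to\infty$ we obtain \eqref{E:cons}.

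We apply \eqref{E:cons} to $g=f^{k+1}(1-f^k)$, whose datum vanishes. Thus $f^{k+1}>0$ implies $f^k=1$ almost everywhere, which means that $f^k=\beta_k(f)$. In particular, $\min\{f,K\}$ is a solution for every $K\in\N$. By Theorem \ref{T:ren} so is $\beta(\min\{f,K\})$, and for bounded $\beta\in C^1$ we may let $K\to\infty$. This proves the first assertion. The second one follows from \eqref{E:cons} with $g=\beta(f)$, for a countable family of nonnegative $\beta\in C_c^1(0,\infty)$ which determines Radon measures on $(0,\infty)$.

The mean of $\int|f_0\log f_0|\,dv$ is finite, because $|s\log s|\le Cs^p+|v|^2s+Ce^{-|v|^2/2}$. Hence $\M[\int f\log f\,dv]$ is conserved. Also $\M[\rho(t)]=1$. By the energy inequality,
\[
 \M\Bigl[\int f(t)\log\frac{f(t)}F\,dv\Bigr]+\frac12|E(t)|_2^2\le\M\Bigl[\int f_0\log\frac{f_0}F\,dv\Bigr]+\frac12|E_0|_2^2 .
\]
The last assertion follows from the Pinsker inequality for the probability densities $f(t)$ and $F$ on $\Omega\times Q\times\R^3$. \qed

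\section{Appendix D: Proof of Corollary \ref{C:waves}}

\noindent
We apply Theorem \ref{T:main}(ii) to $\psi_R=\psi(\cdot/R)$, $R\ge1$. We have $\sum_{m=2}^4\|\nabla^m\psi_R\|_1\le CR$. The field $j_0-\M[j_0]$ has a bounded spectral density, so by \eqref{E:spec},
\[
 \Ex\Bigl|\int j_0\cdot\nabla\psi_R\,dx\Bigr|\le C\|\nabla\psi_R\|_2\le CR^{1/2}.
\]
Therefore
\begin{equation}\label{E:XR}
 \Ex|X_R(t)-X_R(0)\cos t|\le C(1+t)R^{-1/2}.
\end{equation}
By the central limit theorem for square integrable stationary fields with a finite range of dependence, $X_R(0)$ converges in law to $X$. This proves the first assertion.

Fix $\psi\ne0$. Then $\Ex|X_R(0)|\ge c_0>0$ for all large $R$. Let $|\cos t|\ge\frac12$ and let $R$ be the integer part of $A(1+t)^2$. If $A$ is large enough, \eqref{E:XR} gives $\Ex|X_R(t)|\ge c_0/4$. On the other hand, $\rho-1=\diver E$, so for almost all $t$ and all integers $R$,
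\[
 \Ex|X_R(t)|\le R^{-3/2}\|\nabla\psi_R\|_1\,|E(t)|_1=CR^{1/2}|E(t)|_1 .
\]
Hence $|E(t)|_1\ge c/(1+t)$. \qed

\end{document}
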